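\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Pro}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Zl}{{\mathbb{Z}}/\ell}
\newcommand{\Zln}{{\mathbb{Z}}/\ell^{\nu}}
\newcommand{\Zloc}{{\mathbb{Z}}_{(\ell)}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ok}{\overline{k}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dh}{{\mathcal D}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Kh}{{\mathcal K}}
\newcommand{\Nh}{{\mathcal N}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Ph}{{\mathcal P}}
\newcommand{\Qh}{{\mathcal Q}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Xh}{{\mathcal X}}
\newcommand{\Yh}{{\mathcal Y}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\SHh}{{\mathcal{SH}}}
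\newcommand{\hMU}{\hat{MU}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Phantom motives and the kernel of the stable \'etale realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the stable \'etale realization annihilates nonzero direct summands of smooth projective varieties in every characteristic. Let $k$ be a field which is not algebraic over a finite field and let $\ell$ be any prime invertible in $k$. We construct a nonzero $\ell$-primary Chow motive over $k$ which has no \'etale cohomology and survives every field extension. Over an algebraically closed field it gives a nonzero summand of algebraic cobordism which disappears when the Bott element is inverted. The tensor ideal of Chow motives with $\Zl$-coefficients and no \'etale cohomology is not finitely generated.
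\end{abstract}

\section{Introduction}
In \cite{quick} Quick constructed an \'etale realization of the stable motivic homotopy category, as a substitute for the complex realization in arbitrary characteristic. He used it to compare algebraic cobordism with \'etale cobordism $\hMU_{\et}$. Assuming a spectral sequence announced by Hopkins and Morel, he showed that over an algebraically closed field the two theories agree with finite coefficients once a Bott element is inverted. The spectral sequence was established by Hoyois \cite{hoyois}. The comparison was later extended to general bases and to other spectra in \cite{elso} and \cite{beo}.

\'Etale realization is therefore a localization, and one would like to know what it forgets. It forgets the cone of the Bott element, but this cone does not split off a smooth projective variety. Can the realization annihilate a nonzero direct summand of a smooth projective variety?

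We call a nonzero Chow motive without \'etale cohomology a {\em phantom}. With rational coefficients phantoms are not expected to exist, and Kimura \cite{kimura} proved that there are none among the summands of products of curves. Torsion motives do exist \cite{go}, \cite{vishiktorsion}, but the standard examples are detected by torsion in cohomology. Vishik asked whether the complex realization detects all Chow motives with $\Zl$-coefficients, and whether every endomorphism in its kernel is nilpotent \cite[Question 4.13]{vishik}.

Over $\C$, Soul\'e and Voisin \cite{sv} found homologically trivial integral cycles which are not nilpotent for the exterior product. Recently Ottem \cite{ottem} constructed a complex threefold whose diagonal has a cohomological but no Chow decomposition. As Voisin observed, this yields a nonzero homologically trivial idempotent \cite[\S 3]{ottem}. So integral phantoms exist over $\C$.

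We treat all characteristics and all primes $\ell$ invertible in the base field. To our knowledge no $\ell$-primary phantom was known in positive characteristic, which is the case for which the \'etale realization was designed.

\begin{theorem}\label{main}
Let $k$ be a field which is not algebraic over a finite field and let $\ell$ be a prime invertible in $k$. There are a smooth projective $k$-scheme $W$ of pure dimension $d$ and a class $\pi\in \CH^d(W\times W)$ with the following properties.
\begin{enumerate}
\item We have $\pi\circ\pi=\pi$, and $\pi$ is killed by a power of $\ell$.
\item For every $m$ invertible in $k$, the class of $\pi$ in $H^{2d}_{\et}(W\times W;\Z/m(d))$ is zero.
\item The class $\pi$ and all its exterior powers are nonzero modulo $\ell$, over every field extension of $k$.
\end{enumerate}
\end{theorem}

The geometric components of $W$ are powers of a threefold, which is a free quotient of a product of three curves. So Kimura's nilpotence theorem for such quotients has no $\ell$-local version, for any $\ell$. The idempotent lifts to the stable homotopy category and gives the following complement to the comparison theorem of \cite{quick}.

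\begin{theorem}\label{maincob}
Suppose in addition that $k$ is algebraically closed. There is a direct summand $\Ph$ of $\Sigma^{\infty}_{\Pro^1}W_+$ in $\SHh(k)_{(\ell)}$ whose $\ell$-adic stable \'etale realization is zero, while
$$MGL^{2d,d}(\Ph\wedge W_+;\Zln)\neq 0 \quad\mbox{for all } \nu\geq 1.$$
For every smooth $k$-variety $U$, the \'etale cobordism of $\Ph\wedge U_+$ with $\Zln$-coefficients vanishes, and every element of $MGL^{\ast,\ast}(\Ph\wedge U_+;\Zln)$ is killed by a power of the Bott element.
\end{theorem}

No finite list of examples accounts for all phantoms.

\begin{theorem}\label{mainideal}
Let $k$ and $\ell$ be as in Theorem \ref{maincob}. Let $Q$ be a Chow motive over $k$ with $\Zl$-coefficients and without \'etale cohomology. Then there is a phantom with $\Zl$-coefficients which is not a direct summand of $Q\otimes M$ for any Chow motive $M$.
\end{theorem}

The method needs a nontrivial valuation on $k$. It does not decide the case of finite fields and their algebraic extensions. It also has no bearing on the conservativity conjecture with rational coefficients.

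The idea of the proof is to compare two tensor functors of different ranks. One is \'etale cohomology. The other takes nearby cycles at a valuation and then the $E_2$-term of the weight spectral sequence, with $\Zl$-coefficients. We construct a threefold $X$ on which the second functor has strictly larger rank. A suitable Young symmetrizer with $\ell$-integral coefficients then kills the first functor on $X^N$, but not the second.

Several ingredients come from earlier work. Motivic nearby cycles and their K\"unneth formula are due to Ayoub \cite{ayoub}. The use of a valuation ring with algebraically closed fraction field follows Hansen and Scholze \cite{hs}, who treat \'etale sheaves. The local-to-global argument in Lemma \ref{acyclic} goes back to Deligne \cite{deligne}. Weight complexes are used in the form given by Bondarko \cite{bondarko}, and Aoki \cite{aoki} proved that they are monoidal. Degenerating elliptic curves were used to detect torsion phenomena by Gabber \cite{gabber} and by Benoist and Ottem \cite{bo}. The cover of the Fermat curve in Lemma \ref{heisenberg} is the classical Heisenberg cover.

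Section 2 introduces the two realizations and the idempotents which separate them. Section 3 proves the K\"unneth formula that we need. The threefold is constructed in Section 4, and the three theorems are proved in Section 5.

\section{Two realizations of motives}
\subsection{Motives with finite coefficients}
We fix a prime $\ell$. All schemes are quasi-compact and separated over $\Z[1/\ell]$. \'Etale cohomology has coefficients $\Zl$ unless others are indicated.

Let $H$ be Spitzweck's $E_{\infty}$-ring spectrum representing motivic cohomology with $\Zl$-coefficients \cite{spitzweck}. For a scheme $T$, let $\Dh(T)$ be the stable $\infty$-category of modules over the pullback of $H$ to $\SHh(T)$. We write $\one$ for its unit and put $H^{a,b}(T)=\Hom_{\Dh(T)}(\one,\one(b)[a])$. If $f:Y\to \Spec F$ is a proper scheme over a field, we put $h(Y)=f_{\ast}\one$. We use the following known facts.

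\begin{enumerate}
\item[(D1)] The categories $\Dh(T)$ have the six operations. In particular, smooth and proper base change, the projection formula for proper maps, localization, and descent for finite closed covers hold. The motives of smooth affine $T$-schemes and their twists are compact generators. The subcategories $\Dh(T)^c$ of compact objects take cofiltered limits of affine schemes to colimits. See \cite{ayoub}, \cite{cd}, \cite{spitzweck}, and \cite[Appendix C]{hoyoistrace} for non-noetherian bases.

\item[(D2)] Over a perfect field $F$, the category $\Dh(F)$ is Voevodsky's category of motives with $\Zl$-coefficients \cite{ro}, \cite[Theorem 5.8]{hko}. The category $\Dh(F)^c$ has a bounded weight structure. Its heart consists of the Chow motives, i.e. the summands of finite sums of objects $h(Y)(n)[2n]$ with $Y$ smooth and projective \cite{bondarko}, \cite{bondarkop}. If $Y$ has pure dimension $d$, the dual of $h(Y)$ is $h(Y)(d)[2d]$, and its endomorphisms are the correspondences $\CH^d(Y\times Y)/\ell$.

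\item[(D3)] Let $\Oh$ be a discrete valuation ring of a global field $L$, with closed point $i$. Then $i^!\one\simeq \one(-1)[-2]$. Moreover $H^{1,1}(L)=L^{\times}/\ell$ and $H^{2,1}(\Oh)=0$. For number fields see \cite{spitzweck}. For function fields $\Oh$ is a local ring of a smooth curve, and these are standard properties of motivic cohomology.

\item[(D4)] For noetherian $T$ there is an exact symmetric monoidal functor
$$\rho:\Dh(T)\to D(T_{\et};\Zl)$$
which commutes with pullbacks. Over an algebraically closed field it sends $h(Y)$ to $R\Gamma_{\et}(Y)$ for every proper $Y$, and on Chow motives it is the usual \'etale realization.
\end{enumerate}

To obtain (D4), let $\rho_0$ be the $\Zl$-linear \'etale realization of $\SHh(T)$, see \cite{ayoubet} and \cite{cdet}. By construction $H$ has an $E_\infty$-map to the spectrum representing \'etale cohomology, and this map induces the cycle class \cite[\S\S 3--4]{spitzweck}. Its adjoint is a ring map $\rho_0H\to\Zl$. One sets $\rho(M)=\rho_0(M)\otimes_{\rho_0H}\Zl$.

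\subsection{The weight realization}
Let $\kappa$ be an algebraically closed field. Every $M\in\Dh(\kappa)^c$ has a weight complex $M^{\bullet}$, which is a bounded complex of Chow motives.

\begin{defn}
The {\rm weight realization} of $M$ is the bigraded vector space $R(M)$, where $R^{r,s}(M)$ is the $r$-th cohomology group of the complex $H^s(\rho M^{\bullet})$.
\end{defn}

We regard $R(M)$ as a super vector space, with parity $r+s$. Likewise $H^{\ast}(\rho M)$ is a super vector space. We write $(a|b)$ for the dimension of a super vector space with even part of dimension $a$ and odd part of dimension $b$. The functor $R$ has the following properties.
\begin{enumerate}
\item[(R1)] For each $s$, an exact triangle gives a long exact sequence of the groups $R^{r,s}$.
\item[(R2)] If $M$ is a Chow motive, then $R^{0,s}(M)=H^s(\rho M)$ and $R^{r,s}(M)=0$ for $r\neq 0$.
\item[(R3)] The functor $R$ is symmetric monoidal with values in super vector spaces.
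\item[(R4)] There is a bounded spectral sequence $E_2^{r,s}=R^{r,s}(M)\Rightarrow H^{r+s}(\rho M)$.
\end{enumerate}
The first two hold because the weight complex functor is exact and is the identity on the heart. The third follows from the K\"unneth formula and the fact that the weight complex functor is symmetric monoidal \cite[Corollary 4.5]{aoki}. The fourth is the weight spectral sequence \cite[Theorem 2.3.2]{bondarko}.

\begin{lemma}\label{jump}
Let $M\in\Dh(\kappa)^c$ and let $(a|b)$ be the dimension of $H^{\ast}(\rho M)$. Suppose that there is a map $\alpha:\one[-2]\to M$ with $\rho(\alpha)=0$ and $R(\alpha)\neq 0$. Then $R(M)$ has dimension $(a+c\,|\,b+c)$ for some $c\geq 1$.
\end{lemma}
\begin{proof}
By (R4) the dimension has this form for some $c\geq 0$. Let $C$ be the cone of $\alpha$. The total dimension of $R(C)$ is $a+b+2c-1$, and that of $H^{\ast}(\rho C)$ is $a+b+1$. By (R4) for $C$, the first number is at least the second.
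\end{proof}

Let $\Nh\subset\Dh(\kappa)^c$ be the full subcategory of objects $M$ such that $R^{r,s}(M)=0$ for all $r$ and all $s\leq 0$. It is thick and contains $\one(-1)$. By (R3) it is stable under tensoring with $h(Y)$ for $Y$ smooth and projective. A map whose cone lies in $\Nh$ induces an isomorphism on $R^{\ast,0}$.

\subsection{Integral Schur functors}
The symmetric group $S_N$ acts on the $N$-th tensor power of a super vector space with the usual signs.

\begin{lemma}\label{schur}
Let $a,b\geq 0$. There are $N\geq 1$ and an idempotent $e\in\Zloc[S_N]$ with the following property. Let $U$ be a super vector space of dimension $(a'|b')$ over a field of characteristic $0$ or $\ell$. Then
$$eU^{\otimes N}=0 ~\mbox{ if } a'\leq a,~b'\leq b, \qquad eU^{\otimes N}\neq 0 ~\mbox{ if } a'>a,~b'>b.$$
\end{lemma}
\begin{proof}
Let $m$ be the least integer with $(\ell-1)m\geq b+1$, and put $n=a+m$. Consider the partition $\lambda$ with parts
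$$\lambda_i=(\ell-1)(n+1-i),\quad 1\leq i\leq n,$$
and let $N=|\lambda|$. By the choice of $m$ we have $\lambda_{a+1}\geq b+1$ and $\lambda_{a+2}\leq b$.

Let $(i,j)$ be a box of $\lambda$. Write $j=(\ell-1)(s-1)+u$ with $1\leq u\leq \ell-1$. The $j$-th column has length $n+1-s$, so the hook length of the box is
$$(\lambda_i-j)+(n+1-s-i)+1=\ell(n+2-i-s)-u.$$
This is prime to $\ell$. The Young symmetrizer satisfies $c_{\lambda}^2=h_{\lambda}c_{\lambda}$, where $h_{\lambda}$ is the product of the hook lengths. Hence $e=c_{\lambda}/h_{\lambda}$ is an idempotent in $\Zloc[S_N]$.

The space $U$ is obtained by extension of scalars from a free $\Z/2$-graded $\Zloc$-module $U_0$. The module $eU_0^{\otimes N}$ is a free direct summand of $U_0^{\otimes N}$, and its formation commutes with extension of scalars. So we may compute its rank over $\Q$. By the hook theorem of Berele and Regev \cite{br}, this rank is nonzero if and only if $\lambda_{a'+1}\leq b'$. Both assertions follow.
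\end{proof}

\section{Nearby cycles over a valuation ring}
Let $K$ be an algebraic closure of $\Q$ or of $\F_p(t)$. Let $V\neq K$ be a valuation ring of $K$ in which $\ell$ is invertible. It is henselian of rank one, and its residue field $\kappa$ is algebraically closed. It is the filtered union of the discrete valuation rings $\Oh_L=V\cap L$, where $L$ runs through the global fields in $K$.

We put $S=\Spec V$. For any $S$-scheme we denote by $j$ and $i$ the inclusions of the generic and of the special fibre. The functor $j_{\ast}$ is lax symmetric monoidal, and so is
$$\Psi=i^{\ast}j_{\ast}:\Dh(K)\to\Dh(\kappa).$$

\subsection{The unit}
The next lemma is the reason for working with finite coefficients.

\begin{lemma}\label{unit}
The map $\one\to j_{\ast}\one$ is an equivalence in $\Dh(S)$.
\end{lemma}
\begin{proof}
Let $F_L=i_{\ast}i^!\one$ be the fibre of $\one\to j_{\ast}\one$ in $\Dh(\Oh_L)$. For $L\subset L'$ let $g:\Spec\Oh_{L'}\to\Spec\Oh_L$ be the induced map. We claim that the base change map
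$$\theta:g^{\ast}F_L\to F_{L'}$$
is zero for a suitable $L'$.

By (D3) and localization, both sides are equivalent to $i_{\ast}\one(-1)[-2]$. So $\theta$ is multiplication by an element of $\Zl$. This element can be read off from the induced map
$$\Hom(\one,F_L(1)[2])\to\Hom(\one,F_{L'}(1)[2])$$
between groups of order $\ell$. Since $H^{2,1}(\Oh_L)=0$, the source is generated by the boundary of some $u\in H^{1,1}(L)=L^{\times}/\ell$. Hence $\theta=0$ as soon as $L'$ contains an $\ell$-th root of $u$.

Now let $U$ be a smooth affine $S$-scheme. It descends to a smooth scheme $U_L$ over some $\Oh_L$. By smooth base change, the relative term in the long exact sequence comparing $H^{\ast,\ast}(U_L)$ with the cohomology of the generic fibre is the cohomology of $U_L$ with coefficients in $F_L$. By the claim these terms vanish in the colimit over $L$. Continuity gives $H^{\ast,\ast}(U)\cong H^{\ast,\ast}(U_K)$. This proves the lemma, since the twisted motives of such $U$ generate $\Dh(S)$.
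\end{proof}

\subsection{The K\"unneth formula}
In this subsection $S$-schemes are finitely presented and products are taken over $S$. For an $S$-scheme $\Xh$ we put $J_{\Xh}=j_{\ast}\one\in\Dh(\Xh)$.

\begin{defn}
An $S$-scheme $\Xh$ is {\rm admissible} if the K\"unneth map
\begin{equation}\label{kunneth}
J_{\Xh}\boxtimes j_{\ast}B\longrightarrow j_{\ast}(\one\boxtimes B)
\end{equation}
is an equivalence in $\Dh(\Xh\times\Tc)$ for every $S$-scheme $\Tc$ and every $B\in\Dh(\Tc_K)$.
\end{defn}

If $\Xh$ is proper with generic fibre $X$, then proper base change and the projection formula identify the pushforward of (\ref{kunneth}) to $\Tc$ with the map
\begin{equation}\label{globalkunneth}
j_{\ast}h(X)\boxtimes j_{\ast}B\longrightarrow j_{\ast}(h(X)\boxtimes B).
\end{equation}

By a {\em nodal curve} we mean a flat $S$-curve with smooth generic fibre whose special fibre has at most ordinary double points.

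\begin{lemma}\label{acyclic}
1. The scheme $S$ is admissible. A scheme which is smooth over an admissible scheme is admissible.\\
2. If $\Xh$ and $\Yh$ are admissible, then so is $\Xh\times\Yh$, and $J_{\Xh\times\Yh}\simeq J_{\Xh}\boxtimes J_{\Yh}$.\\
3. Every nodal curve $\Eh$ is admissible. The cone of $\one\to J_{\Eh}$ is supported at the nodes, and its restriction $\Phi_o\in\Dh(\kappa)$ to a node $o$ lies in the thick subcategory generated by $\one(-1)$.
\end{lemma}
\begin{proof}
1. The first statement follows from Lemma \ref{unit}. The second holds because (\ref{kunneth}) commutes with smooth pullback in $\Xh$.

2. The case $\Tc=\Yh$, $B=\one$ of (\ref{kunneth}) gives the formula for $J_{\Xh\times\Yh}$. Applying (\ref{kunneth}) first for $\Yh$ and then for $\Xh$ gives admissibility.

3. We begin with the conic $\Qh=\{xy=cz^2\}\subset\Pro^2_S$, where $c$ is a nonzero element of the maximal ideal of $V$. It is smooth over $S$ outside its node $o$. By part 1, the cone of (\ref{kunneth}) is supported on $\{o\}\times\Tc_{\kappa}$. This scheme maps to $\Tc$ by a closed immersion. So the cone vanishes if its pushforward to $\Tc$ vanishes, i.e. if (\ref{globalkunneth}) is an equivalence for $X=\Pro^1_K$. This follows from Lemma \ref{unit}, since $h(\Pro^1_K)=\one\oplus\one(-1)[-2]$.

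By Lemma \ref{unit} and smooth base change, the cone of $\one\to J_{\Qh}$ is supported at $o$. Proper base change gives an exact triangle
$$h(\Qh_{\kappa})\to\Psi h(\Pro^1_K)\to\Phi_o.$$
The first map respects the units, and $\Qh_{\kappa}$ consists of two lines meeting in a point. Dividing by the units, we see that $\Phi_o$ is the cone of a map $\one(-1)[-2]^{\oplus 2}\to\one(-1)[-2]$.

Each node of a general nodal curve has an \'etale neighbourhood in common with the node of such a conic. All residue fields at the nodes are equal to $\kappa$. Both assertions now follow by \'etale base change and localization.
\end{proof}

Let $\Kh\subset\Dh(K)$ be the full subcategory of objects $M$ such that
$$j_{\ast}M\otimes j_{\ast}B\to j_{\ast}(M\otimes B)$$
is an equivalence for every $B\in\Dh(K)$. It contains $\one$ by Lemma \ref{unit}. It is thick and stable under twists and tensor products. The restrictions of $j_{\ast}$ and $\Psi$ to $\Kh$ are symmetric monoidal.

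\begin{prop}\label{nearby}
Let $\Xh$ be a projective admissible $S$-scheme whose generic fibre $X$ is smooth of pure dimension. Let $M$ be a direct summand of $h(X)$. Then $M$ and $M^{\vee}$ belong to $\Kh$, the objects $\Psi M$ and $\Psi(M^{\vee})$ are compact, and
$$H^{\ast}(\rho\Psi M)\cong H^{\ast}(\rho M).$$
\end{prop}
\begin{proof}
The map (\ref{globalkunneth}) for $\Tc=S$ shows that $h(X)\in\Kh$. The dual of $h(X)$ is a twist and shift of $h(X)$, so $M$ and $M^{\vee}$ are in $\Kh$. Hence $j_{\ast}M$ is dualizable, with dual $j_{\ast}(M^{\vee})$. Since the units are compact, these objects and their restrictions to $\kappa$ are compact.

By continuity, $j_{\ast}M$ is the pullback of a dualizable object over some $\Oh_L$. The \'etale realization of that object is dualizable, so its cohomology sheaves are locally constant. Its stalks at the geometric points $K$ and $\kappa$ are $\rho M$ and $\rho\Psi M$.
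\end{proof}

\section{A threefold on which the realizations differ}
We keep the notation of the previous section.

\subsection{The construction}
Put $n=\ell^2$ and $G=(\Z/n)^2$.

Choose an elliptic curve over $K$ whose $j$-invariant is not in $V$. Over a sufficiently large $L$ it has split multiplicative reduction, and its minimal regular model over $\Oh_L$ has type $I_m$ with $m\geq 3$. Let $\Eh$ be the base change of this model to $S$. It is a projective nodal curve. Its special fibre $E_0$ is a cycle of $m$ projective lines.

The cycle of $mn$ lines is an \'etale $\Z/n$-torsor over $E_0$. Since $V$ is henselian and $\Eh$ is proper, it lifts to a $\Z/n$-torsor $\tilde{\Eh}\to\Eh$. We obtain a $G$-torsor
$$\tilde{\Yh}=\tilde{\Eh}\times\tilde{\Eh}\longrightarrow\Yh=\Eh\times\Eh.$$

Let $\Zh\subset\Pro^2_S$ be the Fermat curve $x^n+y^n+z^n=0$. It is smooth over $S$. We let $G$ act on it through a chosen isomorphism $G\cong\mu_n^3/\mu_n$, and we define
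$$q:\Xh=(\tilde{\Yh}\times\Zh)/G\longrightarrow\Yh.$$
The diagonal action is free, $\Xh$ is projective over $S$, and $q$ is smooth. Hence $\Xh$ is admissible by Lemma \ref{acyclic}. Its generic fibre $X$ is a smooth projective threefold, and is the quotient of a product of three curves by a free action. We denote the special fibres by $X_0$, $Y_0$, $\tilde{Y}_0$ and $Z_0$.

\paragraph{The class of the torus}
Closed descent gives an exact triangle
$$h(E_0)\to\bigoplus_{\rm lines}h(\Pro^1_{\kappa})\to\bigoplus_{\rm nodes}\one.$$
Let $u:\one[-1]\to h(E_0)$ be the boundary map restricted to one node. The group $R^{1,0}(h(E_0))$ is the first cohomology group of the $m$-gon, and $R(u)$ is a generator. We define $\alpha$ to be the composite
\begin{equation}\label{alpha}
\one[-2]\stackrel{u\otimes u}{\longrightarrow}h(Y_0)\stackrel{q^{\ast}}{\longrightarrow}h(X_0)\stackrel{\rm sp}{\longrightarrow}\Psi h(X),
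\end{equation}
where the last map is induced by $\one\to J_{\Xh}$ and proper base change.

\subsection{The \'etale realization of $\alpha$}
\begin{lemma}\label{heisenberg}
We have $\rho(\alpha)=0$.
\end{lemma}
\begin{proof}
The group $H^1_{\et}(E_0)\cong\Zl$ is generated by the reduction modulo $\ell$ of the class of our $\Z/n$-torsor. So $\rho(u\otimes u)$ is a multiple of the characteristic class $\chi_1\cup\chi_2$ of the $G$-torsor $\tilde{Y}_0\to Y_0$, where $\chi_1,\chi_2:G\to\Zl$ are the coordinate characters. It suffices to show that this class vanishes on $X_0$.

The class $\chi_1\cup\chi_2\in H^2(G;\Zl)$ defines a central extension $\tilde{G}$ of $G$ by $\Zl$. It is the set $\Z/n\times\Z/n\times\Zl$ with the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
We have $(a,b,c)^n=(0,0,\binom{n}{2}ab)$, and $\ell$ divides $\binom{\ell^2}{2}$. So $\tilde{G}$ has exponent $n$.

The map $Z_0\to Z_0/G=\Pro^1_{\kappa}$ is a torsor over the complement $U$ of three points, and has ramification index $n$ over each of them. Since $U$ is an affine curve over an algebraically closed field, $H^2_{\et}(U)=0$. Hence the torsor lifts to a $\tilde{G}$-torsor over $U$. Let $Z'$ be its smooth compactification.

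The group $\tilde{G}$ has order invertible in $\kappa$, so the inertia groups of $Z'\to\Pro^1_{\kappa}$ are cyclic. The nontrivial ones have order at most $n$ and map onto groups of order $n$ in $G$. They therefore meet the central subgroup $\Zl$ trivially, and this subgroup acts freely on $Z'$.

It follows that $\tilde{G}$ acts freely on $\tilde{Y}_0\times Z'$, with quotient $X_0$. This $\tilde{G}$-torsor lifts the $G$-torsor $\tilde{Y}_0\times Z_0\to X_0$, which is the pullback of $\tilde{Y}_0\to Y_0$. So the obstruction $q^{\ast}(\chi_1\cup\chi_2)$ to such a lift is zero.
\end{proof}

\subsection{The weight realization of $\alpha$}
\begin{lemma}\label{survives}
We have $R(\alpha)\neq 0$.
\end{lemma}
\begin{proof}
By (R3), the element $R(u\otimes u)$ of $R^{2,0}(h(Y_0))$ is nonzero. It suffices to show that the cones of the other two maps in (\ref{alpha}) lie in $\Nh$.

Cover $Y_0$ by its irreducible components. Since $m\geq 3$, every nonempty intersection $Y_I$ of components is a point, a line or a product of two lines. The torsor $\tilde{Y}_0$ is trivial over $Y_I$, so $q^{-1}(Y_I)\cong Y_I\times Z_0$. As $Z_0$ is connected, the cone of $h(Y_I)\to h(Y_I\times Z_0)$ is a Chow motive with no cohomology in degrees $\leq 0$. It lies in $\Nh$ by (R2). By closed descent, the cone of $q^{\ast}$ lies in $\Nh$.

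For the map ${\rm sp}$ we use the equivalence $J_{\Xh}\simeq q^{\ast}(J_{\Eh}\boxtimes J_{\Eh})$. By Lemma \ref{acyclic} and the projection formula, the cone of ${\rm sp}$ is a finite iterated extension of the objects
$$\Phi_o\otimes h(q^{-1}(\{o\}\times E_0)),\quad \Phi_o\otimes h(q^{-1}(E_0\times\{o\})),\quad \Phi_o\otimes\Phi_{o'}\otimes h(Z_0),$$
where $o$ and $o'$ run through the nodes of $E_0$. By the same lemma, $\Phi_o$ and $\Phi_o\otimes\Phi_{o'}$ lie in $\Nh$. By closed descent, the remaining factors lie in the thick subcategory generated by $h(Z_0)$ and $h(\Pro^1\times Z_0)$. So all these objects lie in $\Nh$.
\end{proof}

Proposition \ref{nearby} identifies $H^{\ast}(\rho\Psi h(X))$ with $H^{\ast}_{\et}(X)$. Together with Lemmas \ref{jump}, \ref{heisenberg} and \ref{survives} this gives the following

\begin{cor}\label{rank}
Let $(a|b)$ be the dimension of $H^{\ast}_{\et}(X)$. Then $R\Psi h(X)$ has dimension $(a+c\,|\,b+c)$ for some $c\geq 1$.
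\end{cor}

\section{Phantom motives}
\subsection{The main result}
Let $X$ and $(a|b)$ be as in Corollary \ref{rank}, and let $e\in\Zloc[S_N]$ be the idempotent of Lemma \ref{schur}. We let $S_N$ permute the factors of $X^N$ from the right, so that it acts from the left on $h(X^N)=h(X)^{\otimes N}$. Replacing each permutation by its graph gives an idempotent correspondence
$$\Gamma(e)\in\CH^{3N}(X^N\times X^N)\otimes\Zloc.$$
Equivalently, $\Gamma(e)$ is obtained by applying $e$, on the first factor, to the class of the diagonal. Let $P_V=e\,h(X)^{\otimes N}$ be the resulting Chow motive with $\Zl$-coefficients.

\begin{prop}\label{phantom}
1. The motive $P_V$ has no \'etale cohomology.\\
2. We have $R\Psi(P_V)\neq 0$, and all tensor powers of $P_V$ are nonzero.\\
3. The class $\Gamma(e)$ is torsion.
\end{prop}
\begin{proof}
1. The cohomology of $P_V$ is $eH^{\ast}_{\et}(X)^{\otimes N}$, which vanishes by Lemma \ref{schur}.

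2. By Proposition \ref{nearby} and (R3), the functor $R\Psi$ is symmetric monoidal on the summands of the tensor powers of $h(X)$. Hence
$$R\Psi(P_V)\cong e\,(R\Psi h(X))^{\otimes N}.$$
This is nonzero by Corollary \ref{rank} and Lemma \ref{schur}. So is $R\Psi(P_V^{\otimes r})\cong R\Psi(P_V)^{\otimes r}$ for every $r\geq 1$.

3. The $\Q_{\ell}$-Betti numbers of $X$ are at most its Betti numbers modulo $\ell$. By Lemma \ref{schur}, the rational Chow motive $(X^N,\Gamma(e))$ has no $\Q_{\ell}$-cohomology. It is a direct summand of the motive of a product of curves. By Kimura's theorem \cite{kimura} such a motive is finite-dimensional, and a finite-dimensional motive without cohomology is zero. Thus $\Gamma(e)$ vanishes after tensoring with $\Q$.
\end{proof}

\begin{proof} {\bf of Theorem \ref{main}.}
We carry out the construction with $K$ of the same characteristic as $k$. The threefold $X$ has a model $X_L$ over a global field $L\subset K$.

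The field $L$ is finite and separable over a subfield $L_0$ isomorphic to $\Q$ or to $\F_p(t)$. By the hypothesis on $k$, there is an embedding of $L_0$ into $k$. We regard the $N$-th power of $X_L$ over $L$ as a smooth projective $L_0$-scheme, and we let $W$ be its base change to $k$. It has pure dimension $d=3N$ and carries an action of $S_N$. Over an algebraically closed extension $\Omega$ of $k$, it is a disjoint union of $S_N$-stable components. Each is the base change of $X^N$ along an embedding $K\to\Omega$.

Consider $\Gamma(e)\in\CH^d(W\times W)\otimes\Zloc$. By Proposition \ref{phantom} it is torsion over $\ok$, hence over $k$. The $\ell$-primary torsion subgroup of $\CH^d(W\times W)$ maps isomorphically onto the torsion subgroup of $\CH^d(W\times W)\otimes\Zloc$, compatibly with composition. So $\Gamma(e)$ is the image of a unique $\ell$-primary class $\pi$, and $\pi$ is idempotent. This proves 1.

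Let $U$ be a smooth $k$-scheme of finite type. By Proposition \ref{phantom} and the K\"unneth formula, $e$ acts as zero on $H^{\ast}_{\et}((W\times U)_{\ok})$. Taking the image of an idempotent is an exact functor. By induction on $\nu$ and the Hochschild--Serre spectral sequence we get
\begin{equation}\label{killed}
e\,H^{\ast}_{\et}(W\times U;\Zln(r))=0\quad\mbox{for all }\nu,r.
\end{equation}
For $U=W$ this shows that the class of $\pi$ vanishes with $\Zln$-coefficients. With coefficients prime to $\ell$ it vanishes because $\pi$ is $\ell$-primary. This proves 2.

For 3 we may pass to an algebraically closed extension $\Omega$ and to one component of $W_{\Omega}$. By Proposition \ref{phantom} and (D2), all exterior powers of $\Gamma(e)$ are nonzero modulo $\ell$ over $K$. Since $K$ is algebraically closed, extension of scalars to $\Omega$ is injective on Chow groups modulo $\ell$. Indeed, a relation over $\Omega$ spreads out over a smooth $K$-variety and can be specialized at a $K$-point.
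\end{proof}

\subsection{Algebraic versus \'etale cobordism}
Since $e$ is a linear combination of automorphisms, it acts on suspension spectra as well.

\medskip
\begin{proof} {\bf of Theorem \ref{maincob}.}
Let $\Ph$ be the image of $e$ on $\Sigma^{\infty}_{\Pro^1}W_+$ in $\SHh(k)_{(\ell)}$. For a $\Zloc$-linear cohomology theory $E$ we have $E(\Ph\wedge U_+)=eE(W\times U)$.

The $\ell$-adic \'etale realization of $W$ is a bounded below $\ell$-complete spectrum of finite type. The realization of $\Ph$ is a summand of it, and has no $\Zl$-cohomology by (\ref{killed}). Hence it is zero.

The Atiyah--Hirzebruch spectral sequence of \cite{quick}
$$H^r_{\et}(W\times U;\Zln\otimes MU^s)\Longrightarrow\hMU^{r+s}_{\et}(W\times U;\Zln)$$
is $S_N$-equivariant and has finitely many nonzero columns. By (\ref{killed}), the idempotent $e$ kills its $E_2$-term, hence also its abutment.

By the comparison theorem, algebraic cobordism with $\Zln$-coefficients becomes \'etale cobordism when the Bott element is inverted; see \cite[Conditional Theorem 1.2]{quick} together with \cite{hoyois}, and \cite{elso}. The comparison is natural and the Bott element commutes with $e$. So every element of $e\,MGL^{\ast,\ast}(W\times U;\Zln)$ is killed by a power of the Bott element.

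Finally, let $\Delta\in MGL^{2d,d}(W\times W;\Zln)$ be the class of the diagonal. The orientation $MGL/\ell^{\nu}\to H$ sends $e\Delta$ to the class of $\pi$ in $\CH^d(W\times W)/\ell$. This class is nonzero by Theorem \ref{main}.
\end{proof}

\subsection{The size of the kernel}
The phantom $P_V$ depends on the valuation ring $V$. We show that the functor $R\Psi$ attached to $V$ detects no phantom of good reduction, and then let $V$ vary.

\medskip
\begin{proof} {\bf of Theorem \ref{mainideal}.}
We fix an embedding of $K$ into $k$. After a Tate twist we may assume that $Q$ is a summand of $h(W')$, where $W'$ is smooth, projective and of pure dimension. Let $A\subset k$ be a finitely generated subring over which $W'$ has a smooth projective model. Let $T$ be the spectrum of the $K$-subalgebra of $k$ generated by $A$.

By Noether normalization there is a finite surjection $T\to\Spec K[y_1,\ldots,y_r]$. The generators of $A$ satisfy monic equations over $K[y_1,\ldots,y_r]$, and these involve finitely many elements of $K$. We choose a valuation ring $V\neq K$ which contains these elements and $1/\ell$. Every point of $T(K)$ above $V^r$ then maps $A$ into $V$, and such points are Zariski dense in $T$.

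The motive $(P_V)_k$ is a phantom. Suppose that it is a summand of $Q\otimes M$. The evaluation map $Q\otimes Q^{\vee}\to\one$ acquires a section after tensoring with $Q$, hence also after tensoring with any summand of $Q\otimes M$. So $(P_V)_k$ is a summand of $Q\otimes Q^{\vee}\otimes(P_V)_k$.

We spread out the correspondences which express this, and the relations between them, over a connected smooth $K$-variety $T'$ dominating $T$. We specialize at a point of $T'(K)$ which maps $A$ into $V$. This gives a motive $Q'$ over $K$ such that $P_V$ is a summand of $Q'\otimes Q'^{\vee}\otimes P_V$. By smooth and proper base change, $Q'$ has no \'etale cohomology. By construction it is a summand of $h(\Xh'_K)$ for a smooth projective $V$-scheme $\Xh'$.

The scheme $\Xh'$ is admissible. By Lemma \ref{unit} and smooth and proper base change, $\Psi h(\Xh'_K)\simeq h(\Xh'_{\kappa})$. Hence $\Psi Q'$ is a Chow motive. It has no \'etale cohomology by Proposition \ref{nearby}, so $R\Psi Q'=0$ by (R2). Since $Q'$, $Q'^{\vee}$ and $P_V$ lie in $\Kh$, the vector space $R\Psi(P_V)$ is a summand of
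$$R\Psi(Q')\otimes R\Psi(Q'^{\vee})\otimes R\Psi(P_V)=0.$$
This contradicts Proposition \ref{phantom}.
\end{proof}

\begin{remark}
{\rm In characteristic $p$ the motive $P_V$ spreads out over a curve over a finite field. Its fibres at closed points have no \'etale cohomology. We do not know whether they vanish. A single geometrically nonzero fibre would remove the restriction on $k$ in Theorem \ref{main} for that characteristic.}
\end{remark}

\end{document}
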